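# Cartan's theorem in étale homotopy: a short proof by additive classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demarche and Szamuely proved that the second homotopy group of the étale homotopy type of a smooth connected algebraic group, completed away from the characteristic, is zero. We give a short proof that is the same in all characteristics. It uses neither Cartan's theorem for Lie groups, nor lifting to characteristic zero, nor fibration sequences of étale homotopy types. The main point is that a primitive cohomology class of degree two vanishes on the big cell, because the big cell is a product of affine curves.

## 1. Introduction

Let $k$ be a separably closed field of characteristic $p\ge 0$. For a pointed connected $k$-variety $X$, let $X^\wedge=X^{\wedge(p')}$ be the Artin–Mazur completion of its étale homotopy type with respect to finite groups of order prime to $p$. If $p=0$, "prime to $p$" is no condition.

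**Theorem** (Demarche–Szamuely [DS, Theorem 1.1]). *Let $G$ be a smooth connected algebraic group over $k$, not necessarily affine. Then $\pi_2(G^\wedge,1)=0$.*

### Previous work

The theorem is the algebraic analogue of Cartan's theorem [Ca] that compact Lie groups have trivial $\pi_2$. Browder [Bro] extended Cartan's theorem to finite H-spaces.

The only proof of the algebraic statement that I know is the one in [DS]. It reduces the statement to topology, using:

* Cartan's theorem itself;
* the comparison of étale and classical homotopy types over $\mathbf C$, and Sullivan's theorem on the homotopy groups of a profinite completion;
* the lifting of reductive groups and of abelian varieties to characteristic zero;
* specialization theorems for étale homotopy types and tame fundamental groups;
* Friedlander's fibration sequence, for which relative normal crossing compactifications have to be constructed;
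* the fact that anti-affine groups in positive characteristic are semi-abelian.

More recent general results on specialization and fibrations in étale homotopy theory are in [HHW] and [HSS].

Degree two cohomology has been computed for special classes of groups. See Iversen [Iv], Deligne [De] and S. Gille [Gi] for semisimple groups, and Brion–Szamuely [BS, §4] for commutative groups.

### What is new

The contribution of this note is a direct proof of the full theorem. It uses none of the six ingredients listed above, nor Browder's theorem, nor the computations just cited. It also needs neither the classification of semisimple groups nor their simply connected covers. The further results of [DS] on homogeneous spaces are not treated here.

By the Hurewicz theorem, it is enough to show that classes in $H^2(-,\mathbf Z/\ell)$ of groups vanish on $\pi_2$. After passing to a cover, such a class is additive with respect to the group law.

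* On a commutative group, an additive class is killed by the cover $g\mapsto g^\ell$.
* On a semisimple group, an additive class vanishes on the big cell. It is therefore the class of a line bundle. This bundle is torsion, so the class is killed by a Kummer cover.

Modulo a unipotent subgroup and up to isogeny, every group is a product of groups of these two kinds.

Several of the devices are classical. Additive (primitive) classes go back to Hopf, and additive invariants with values in the Brauer group appear in Merkurjev [Me]. The Hurewicz reduction is standard; compare [AM, §4] and [Pá, Theorem 4.3]. The big cell is used to study $\pi_1$ in [BS, §3]. The finiteness of the Picard group of a semisimple group is well known [FI], and we include its short proof.

## 2. Conventions and standard facts

A universal homeomorphism induces an equivalence of étale sites [SGA4, VIII, 1.1], hence an isomorphism of étale homotopy types. Applying this to $G_{\bar k}\to G$, **we assume from now on that $k$ is algebraically closed.**

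A *variety* is smooth, connected and pointed by a $k$-point. A *group* is a smooth connected algebraic $k$-group, pointed by $1$. A *cover* is a pointed connected finite étale Galois cover of degree prime to $p$.

The letter $\ell$ denotes a prime different from $p$. We fix an isomorphism $\mathbf Z/\ell\cong\mu_\ell$ and write $H^n(X)=H^n_{\text{ét}}(X,\mathbf Z/\ell)$. We use the following facts.

**(A) Completions.** For a variety $X$, the completion $X^\wedge$ is a pro-object $(Y_i)$ in the homotopy category of pointed connected CW complexes whose homotopy groups are finite of order prime to $p$. Naturally in $X$, we have
$$\pi_1(X^\wedge)=\pi_1(X)^{(p')},\qquad \varinjlim_i H^n(Y_i,\mathbf Z/\ell)=H^n(X),$$
where $(p')$ denotes the maximal prime-to-$p$ quotient [AM, §§3, 4, 9, 10]. A cover $X'\to X$ induces an isomorphism $\pi_2(X'^\wedge)\to\pi_2(X^\wedge)$ ([AM, Theorem 4.11], with [SS, Lemma 2.1]).

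**(B) Covers of groups are groups.** If $G$ is a group and $f:G'\to G$ is a cover, then $G'$ has a group structure, with the base point as identity, for which $f$ is a homomorphism [BS, Proposition 1.1(a)].

This is the usual lifting argument for topological groups, applied with the product formula for $\pi_1^{(p')}$ [Or, Corollaire 4.9]. The proof in [DS] also uses that formula.

**(C) Étale cohomology.** Let $X$ and $Y$ be varieties.

1. The Künneth formula $H^*(X\times Y)=H^*(X)\otimes H^*(Y)$ holds [SGA4½, Th. finitude, 1.11].
2. If $q:Y\to X$ is, étale locally on $X$, a projection with fibre $\mathbf A^d$, then $q^*:H^*(X)\to H^*(Y)$ is bijective. This is the acyclicity of affine space [SGA4, XV, §2].
3. We have $H^2(\mathbf A^1)=H^2(\mathbf G_m)=0$, since affine curves have cohomological dimension at most one [Mi1, VI.7.2].
4. The Kummer sequence gives an exact sequence
$$\operatorname{Pic}X\xrightarrow{\ c\ }H^2(X)\longrightarrow H^2(X,\mathbf G_m),$$
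and the last group injects into $\operatorname{Br}k(X)$ [Mi1, III.2.22]. So a class in $H^2(X)$ that vanishes on a nonempty open subset equals $c(\mathcal L)$ for some line bundle $\mathcal L$.

**(D) Algebraic groups.**

1. Every group $G$ can be written $G=C\cdot L$, where $C$ is a smooth connected central subgroup and $L$ is a smooth connected affine normal subgroup. This is Rosenlicht's decomposition ([Ro, Corollary 5, p. 440]; see also [Bri, §5.1]).
2. A unipotent group is isomorphic to an affine space as a variety. A reductive group is generated by a central torus and its derived group, which is semisimple. The scheme-theoretic centre of a semisimple group is finite and diagonalizable [Mi2].
3. Let $H$ be semisimple of rank $r$, with maximal torus $T\cong\mathbf G_m^r$ and opposite Borel subgroups $B,B^-$ containing $T$. Then $H$ is generated by its root subgroups $U_\alpha\cong\mathbf A^1$. It is the disjoint union of the irreducible locally closed subsets $B^-wB$, for $w$ in the Weyl group. The codimension of $B^-wB$ is the length of $w$. Multiplication is an isomorphism
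$$\prod_{\alpha<0}U_\alpha\times T\times\prod_{\alpha>0}U_\alpha\ \xrightarrow{\ \sim\ }\ \Omega:=B^-B$$
onto the open *big cell* [Sp, §§8.1–8.3].

## 3. Additive classes

Let $G$ be a group with multiplication $m$. Call $x\in H^2(G)$ *additive* if
$$m^*x=\mathrm{pr}_1^*x+\mathrm{pr}_2^*x\quad\text{in }H^2(G\times G).$$
The pullback of an additive class along a homomorphism is additive. If $x$ is additive and $u_1,\dots,u_n:Y\to G$ are any morphisms, then by induction on $n$ their pointwise product satisfies
$$(u_1\cdots u_n)^*x=u_1^*x+\dots+u_n^*x.\tag{1}$$

**Lemma 1.** *For every group $G$ and every $x\in H^2(G)$, there is a cover $f:G'\to G$ such that $f^*x$ is additive.*

*Proof.* Apply the Künneth formula to $m^*x$, and identify the two outer components by restricting to $G\times 1$ and $1\times G$. This gives
$$m^*x=x\otimes 1+1\otimes x+\sum_{i=1}^n a_i\otimes b_i,\qquad a_i,b_i\in H^1(G).$$
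Let $f:G'\to G$ be the cover defined by the kernel of $(a_1,\dots,a_n):\pi_1(G)\to(\mathbf Z/\ell)^n$. Then $f^*a_i=0$ for all $i$, and $f$ is a homomorphism by (B). Pulling the formula back along $f\times f$ shows that $f^*x$ is additive. ∎

**Lemma 2.** *Let $H$ be a commutative or semisimple group. Then every additive class $x\in H^2(H)$ vanishes on some cover of $H$.*

*Proof.* Suppose first that $H$ is commutative. The homomorphism $[\ell]:g\mapsto g^\ell$ has invertible differential, so it is an étale isogeny. Its kernel is killed by $\ell$, so it is a cover. By (1), $[\ell]^*x=\ell x=0$.

Now suppose that $H$ is semisimple of rank $r$, and use the notation of (D3).

*The class $x$ comes from a line bundle.* By (D3), the inclusion $\Omega\to H$ is a pointwise product of morphisms each of which factors through $\mathbf A^1$ or $\mathbf G_m$. By (1) and (C3), $x|_\Omega=0$. By (C4), $x=c(\mathcal L)$ for some $\mathcal L\in\operatorname{Pic}H$.

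*The group $\operatorname{Pic}H$ is finite.* The Weyl group has $r$ elements of length one, so $H\setminus\Omega$ contains exactly $r$ prime divisors $D_1,\dots,D_r$. Since $\Omega$ is the product of $\mathbf G_m^r$ and an affine space, we have $\operatorname{Pic}\Omega=0$ and $\mathcal O(\Omega)^\times/k^\times\cong\mathbf Z^r$. Hence there is an exact sequence
$$\mathcal O(H)^\times/k^\times\longrightarrow\mathbf Z^r\xrightarrow{\ \operatorname{div}\ }\bigoplus_{i=1}^r\mathbf Z D_i\longrightarrow\operatorname{Pic}H\longrightarrow 0 .$$
A unit on $H$ is constant on every coset $gU_\alpha\cong\mathbf A^1$. As the $U_\alpha$ generate $H$, it is constant. So $\operatorname{div}$ is an injection between lattices of the same rank, and its cokernel is finite.

*Conclusion.* The map $c$ kills the prime-to-$\ell$ part of $\operatorname{Pic}H$. We may therefore assume that $\mathcal L^{\otimes n}$ is trivial for some power $n$ of $\ell$. By the Kummer sequence, $\mathcal L$ is induced by a $\mu_n$-torsor over $H$. A connected component of this torsor, pointed above $1$, is a cover on which $\mathcal L$ is trivial. The class $x=c(\mathcal L)$ vanishes there. ∎

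## 4. Proof of the theorem

Let $X$ be a variety, with $X^\wedge=(Y_i)$. We view the pro-group $\pi_2(X^\wedge)$ as a profinite abelian group; its order is prime to $p$.

By (A), a class $x\in H^2(X)$ is represented by a class on some $Y_i$. Evaluating that class on 2-spheres defines a continuous homomorphism
$$h(x):\pi_2(X^\wedge)\longrightarrow\mathbf Z/\ell ,$$
independent of the representative. The map $h$ is linear, and $h(f^*x)=h(x)\circ f_*$ for every pointed morphism $f$.

Call $x$ *aspherical* if $h(x)=0$. We have two rules.

* **(i)** Sums of aspherical classes, and their pullbacks along pointed morphisms, are aspherical.
* **(ii)** If $f$ is a cover or a pointed universal homeomorphism and $f^*x$ is aspherical, then $x$ is aspherical. Indeed, $f_*$ is then bijective.

**Proposition 3.** *For every group $G$, every class $x\in H^2(G)$ is aspherical.*

*Proof.* By Lemma 1 and (ii), we may assume that $x$ is additive. Write $G=C\cdot L$ as in (D1).

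Let $U$ be the unipotent radical of $L$. It is normal in $G$; let $q:G\to G/U$ be the quotient map. The maps $q$ and $q\times q$ are torsors under the smooth groups $U$ and $U\times U$, so they are étale locally trivial. By (D2) and (C2), both induce isomorphisms on cohomology. Hence $x=q^*\bar x$ for some $\bar x$, and $\bar x$ is additive because $(q\times q)^*$ is injective. By (i), it suffices to treat $\bar x$. Replacing $G$, $C$ and $L$ by their images under $q$, we may assume that $L$ is reductive.

Write $L=S\cdot H$, with $S$ a central torus of $L$ and $H$ semisimple. Then $Z=C\cdot S$ is a smooth connected central subgroup of $G$, and multiplication
$$\varphi:Z\times H\longrightarrow G$$
is a surjective homomorphism. By (1),
$$\varphi^*x=\mathrm{pr}_1^*(x|_Z)+\mathrm{pr}_2^*(x|_H).$$
The classes $x|_Z$ and $x|_H$ are additive, so they are aspherical by Lemma 2 and (ii). By (i), $\varphi^*x$ is aspherical.

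The scheme-theoretic kernel $K\cong Z\cap H$ of $\varphi$ embeds in the centre of $H$, so it is finite and diagonalizable. Thus $K^0$ is infinitesimal and $K/K^0$ is constant of order prime to $p$. Therefore $\varphi$ factors as a universal homeomorphism followed by a cover:
$$Z\times H\longrightarrow (Z\times H)/K^0\longrightarrow G .$$
Applying (ii) twice shows that $x$ is aspherical. ∎

*Proof of the theorem.* A nonzero profinite abelian group of order prime to $p$ has a quotient $\mathbf Z/\ell$ for some $\ell\ne p$. So it suffices to show, for each such $\ell$, that every continuous homomorphism $\chi:\pi_2(G^\wedge)\to\mathbf Z/\ell$ is zero.

Write $G^\wedge=(Y_i)$. Then $\chi$ is induced by a homomorphism $\chi_i:\pi_2(Y_i)\to\mathbf Z/\ell$ for some $i$. Let $\widetilde Y_i$ be the universal covering space of $Y_i$. By the Hurewicz and universal coefficient theorems, evaluation on spheres is an isomorphism
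$$H^2(\widetilde Y_i,\mathbf Z/\ell)\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}(\pi_2(Y_i),\mathbf Z/\ell).$$
Let $y$ be the class corresponding to $\chi_i$.

Let $f:G'\to G$ be the cover defined by the kernel of $\pi_1(G)^{(p')}\to\pi_1(Y_i)$. The composite $G'^\wedge\to G^\wedge\to Y_i$ is trivial on $\pi_1$. It is therefore represented, on some term of the pro-object $G'^\wedge$, by a map that is trivial on $\pi_1$. This map has a pointed lift to $\widetilde Y_i$. Pulling $y$ back along the lift gives a class $x\in H^2(G')$ with
$$h(x)=\chi\circ f_* .$$
By (B), $G'$ is a group, so $h(x)=0$ by Proposition 3. By (A), $f_*$ is bijective. Hence $\chi=0$. ∎
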